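\documentclass{amsart}
\usepackage{amssymb,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Nrd}{\operatorname{Nrd}}

\begin{document}

\title[Cyclic algebras are Hopf-Schur]
{A short proof that cyclic algebras are Hopf-Schur}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $k$ be a field. Aljadeff, Cuadra, Gelaki and Meir realized every
tensor product of cyclic $k$-algebras as a quotient of a finite
dimensional Hopf algebra. We give a short proof, which uses a form of
a group algebra when the degree is invertible in $k$, and a restricted
enveloping algebra otherwise. In the first case the Hopf algebra is
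semisimple. In the second case we show that semisimplicity, although
asserted in the original preprint, can be impossible. The method
extends to all central simple algebras, without passing to Brauer
equivalent ones.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field with separable closure $k_s$. A $k$-central simple
algebra is called {\em Hopf-Schur} if it is a quotient, as an algebra,
of a finite dimensional Hopf algebra over $k$. The classes of these
algebras make up the {\em Hopf-Schur group} $HS(k)\subseteq Br(k)$,
introduced by Aljadeff, Cuadra, Gelaki and Meir in \cite{ACGM}. Group
algebras alone produce only the Schur group, which is often trivial.
In contrast, the main theorem of \cite{ACGM} shows that all tensor
products of cyclic algebras are Hopf-Schur. Here a {\em cyclic
algebra} of degree $n$ is a crossed product for a cyclic extension
$L/k$ of degree $n$. If $\sigma$ generates $\Gal(L/k)$, such an
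algebra can be written as
\begin{equation}\label{cyclic}
C=\bigoplus_{i=0}^{n-1}Lu^i,\qquad uxu^{-1}=\sigma(x)\quad(x\in L),
\qquad u^n=b\in k^*.
\end{equation}
Our purpose is to give a short proof of that theorem, in the following
form.

\begin{theorem}\label{main1}
Let $k$ be any field and let $C$ be a tensor product of cyclic
algebras over $k$. Then $C$ is a quotient of a finite dimensional
cocommutative Hopf algebra $H$ over $k$. If the degree of $C$ is
invertible in $k$, then $H$ can be taken semisimple.
\end{theorem}

The statement of \cite[Theorem 1.1]{ACGM} (we always refer to the
arXiv version) differs from this in two ways. It does not give
cocommutativity, and it asserts semisimplicity with no condition on
the degree. However, the Hopf algebra built there for (\ref{cyclic})
has the group algebra of $\Gal(L/k)$ as a direct summand, so it is not
semisimple when $n=0$ in $k$. In fact the unconditional assertion is
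false, by Theorem \ref{main4} below. Theorem \ref{main1} contains
every case of it that the argument of \cite{ACGM} establishes.

We know of two earlier approaches. In \cite{ACGM} one Hopf algebra is
built for $k[u]$ and another for $L$, the two are combined in a
bicrossed product, and the axioms are verified by hand three times.
Later Meir \cite{M} proved that $HS(k)=Br(k)$. He passes to a Brauer
equivalent crossed product whose cocycle takes values in roots of
unity, forms a smash product of a function algebra and a group
algebra, twists it by Galois descent, and maps a direct summand of the
result onto the crossed product. This realizes the Brauer class of the
given algebra, rather than the algebra itself.

The use of Galois descent below is taken from \cite{M}, and the idea
of rescaling by radicals to reach a finite group appears in both
papers. The simplification is that $L$ needs no Hopf algebra of its
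own, because $k_s\otimes L$ is spanned by its $n$th roots of unity.
Thus a single finite group of units spans all of $k_s\otimes C$. No
smash product is needed, no comultiplication has to be computed, and
the quotient map is induced by the inclusion of the group. We call a
$k$-Hopf algebra $H$ a {\em form} of the group algebra of $\Gamma$ if
$k_s\otimes H\cong k_s\Gamma$ as Hopf algebras. In Section
\ref{sec-group} we prove:

\begin{theorem}\label{main2}
A cyclic algebra whose degree $n$ is invertible in $k$ is a quotient
of a form of the group algebra of a group of order $n^{n+1}$.
\end{theorem}

The remaining case lies in positive characteristic, where the
structure of $C$ plays no role. The next result, proved in Section
\ref{sec-lie}, is a direct application of Jacobson's restricted
enveloping algebra \cite{J}.

\begin{theorem}\label{main3}
If $k$ has positive characteristic, then every finite dimensional
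$k$-algebra is a quotient of a finite dimensional cocommutative Hopf
algebra over $k$.
\end{theorem}

Theorem \ref{main1} follows at once, in Section \ref{sec-main}. The
last two sections are complements, and are not used in its proof.
Section \ref{sec-char} accounts for the condition on the degree.
Throughout, semisimple Hopf algebras are finite dimensional.

\begin{theorem}\label{main4}
Let $k$ have characteristic $p>0$, and let $C$ be a $k$-central simple
algebra whose degree $n$ is divisible by $p$.
\begin{enumerate}
\item $C$ is not a quotient of a semisimple Hopf algebra over $k$
whose antipode satisfies $S^2=\mathrm{id}$. In particular, it is not a
quotient of a semisimple cocommutative one.
\item If $p=n=2$ and $1$ is the only root of unity in $k$, then $C$ is
not a quotient of any semisimple Hopf algebra over $k$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (2) applies to the cyclic algebra $M_2(\mathbb{F}_2)$, and to the
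cyclic division algebra over $\mathbb{F}_2(t)$ given by
$L=\mathbb{F}_4(t)$ and $b=t$. Part (1) is essentially due to Larson
\cite{L}. We do not decide every case with $p\mid n$. By (1), a
semisimple Hopf algebra in any one of them would refute Kaplansky's
fifth conjecture, that semisimple Hopf algebras satisfy
$S^2=\mathrm{id}$ (see \cite{K}, \cite{EG}).
\end{remark}

Section \ref{sec-general} adapts the proof of Theorem \ref{main2} to
algebras which need not be cyclic.

\begin{theorem}\label{main5}
Let $C$ be a $k$-central simple algebra of degree $n$. Suppose that
either {\rm (a)} $n!$ is invertible in $k$, or {\rm (b)} $C$ is a
crossed product and $n$ is invertible in $k$. Then $C$ is a quotient
of a semisimple form of a group algebra.
\end{theorem}

Using (a) in characteristic zero and Theorem \ref{main3} otherwise, we
obtain a sharpening of Meir's equality $HS(k)=Br(k)$.

\begin{corollary}
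Every $k$-central simple algebra is itself a quotient of a finite
dimensional cocommutative Hopf algebra over $k$.
\end{corollary}

\section{The proof of Theorem \ref{main2}}\label{sec-group}

Unadorned tensor products are over $k$, and Galois groups act on
extensions of scalars through the first factor. We use the basic lemma
of Galois descent \cite[Lemma 2.3.8]{GS}: if $K/k$ is a finite Galois
extension whose group $G$ acts semilinearly on a $K$-vector space $V$,
then the natural map $K\otimes V^G\to V$ is bijective.

\begin{proposition}\label{descent}
Let $C$ be a finite dimensional $k$-algebra. Let $\Gamma$ be a finite
group of units of $k_s\otimes C$ which is stable under $\Gal(k_s/k)$
and spans $k_s\otimes C$ over $k_s$. Then $C$ is a quotient of a form
of the group algebra of $\Gamma$.
\end{proposition}

\begin{proof}
Choose a finite Galois extension $K/k$, with group $G$, such that
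$\Gamma\subset K\otimes C$. This inclusion induces a surjective
algebra map $\pi:K\Gamma\to K\otimes C$. Let $G$ act on the group
algebra $K\Gamma$ through both $K$ and $\Gamma$. As it acts on
$\Gamma$ by group automorphisms, the Hopf structure maps of $K\Gamma$
are $G$-equivariant, and so is $\pi$.

Put $H=(K\Gamma)^G$. By descent $K\Gamma=K\otimes H$, so the
invariants of $K\Gamma\otimes_KK\Gamma$ are $H\otimes H$. The
structure maps therefore restrict to a Hopf algebra structure on $H$.
Likewise $\pi$ restricts to an algebra map $H\to C$, which is onto
because its extension of scalars $\pi$ is onto.
\end{proof}

Now let $C$ be as in (\ref{cyclic}), with $n$ invertible in $k$. The
group $\mu_n\subset k_s^*$ of $n$th roots of unity has order $n$, and
there is $\beta\in k_s$ with $\beta^n=b$. Inside $k_s\otimes C$ put
$$T=k_s\otimes L\cong k_s^{\,n},\qquad
M=\{x\in T: x^n=1\}\cong\mu_n^{\,n},\qquad v=\beta^{-1}\otimes u.$$
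Then $k_s\otimes C=\bigoplus_{i=0}^{n-1}Tv^i$. We check that
Proposition \ref{descent} applies to $\Gamma=M\langle v\rangle$.

\smallskip
{\bf 1.} $\Gamma$ is a group of order $n^{n+1}$. Conjugation by $v$ is
an automorphism of the algebra $T$, so $v$ normalizes $M$. Moreover
$v^n=1$, and the cosets $Mv^i\subset Tv^i$, $0\leq i<n$, are distinct.

\smallskip
{\bf 2.} $\Gamma$ is Galois stable. An element of $\Gal(k_s/k)$ acts
on $T$ as a ring automorphism, so it preserves $M$. It multiplies $v$
by a scalar in $\mu_n$, and these scalars lie in $M$.

\smallskip
{\bf 3.} $\Gamma$ spans $k_s\otimes C$. It suffices to see that $M$
spans $T$. This is clear for $n=1$. Otherwise take
$1\neq\zeta\in\mu_n$. The $n$ differences
$(1,\ldots,\zeta,\ldots,1)-(1,\ldots,1)$ of elements of $M$ form a
basis of $k_s^{\,n}$.

\smallskip
This proves Theorem \ref{main2}. \qed

\section{The proof of Theorem \ref{main3}}\label{sec-lie}

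Let $k$ have characteristic $p>0$, and let $A$ be a $k$-algebra with
basis $a_1,\ldots,a_d$. Let $F$ be the tensor algebra of the vector
space $A$, and write $X_a$ for the element of degree one given by
$a\in A$. Give $F$ its usual cocommutative Hopf structure, in which
every $X_a$ is primitive. Commutators and $p$th powers of primitive
elements are primitive. Hence the elements
$$X_aX_c-X_cX_a-X_{ac-ca},\qquad X_a^p-X_{a^p}\qquad(a,c\in A)$$
are primitive, and so they generate a Hopf ideal $I$. The surjective
algebra map $F\to A$, $X_a\mapsto a$, kills $I$. Thus $A$ is a
quotient of the cocommutative Hopf algebra $F/I$.

Modulo $I$ and shorter words, the letters of a word in the $X_{a_i}$
may be reordered, and a word with $p$ equal adjacent letters vanishes.
By induction on length, $F/I$ is spanned by the $p^d$ words
$X_{a_1}^{e_1}\cdots X_{a_d}^{e_d}$ with $0\leq e_i<p$. \qed

\section{The proof of Theorem \ref{main1}}\label{sec-main}

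Write $C=C_1\otimes\cdots\otimes C_r$, with $C_i$ cyclic of degree
$n_i$. If $n_1\cdots n_r=0$ in $k$, apply Theorem \ref{main3}.
Otherwise, by Theorem \ref{main2}, each $C_i$ is a quotient of a form
$H_i$ of the group algebra of a group $\Gamma_i$ whose order is
invertible in $k$. Then $H=H_1\otimes\cdots\otimes H_r$ maps onto $C$,
and
$$k_s\otimes H\cong k_s[\Gamma_1\times\cdots\times\Gamma_r].$$
So $H$ is finite dimensional and cocommutative. By Maschke's theorem
$k_s\otimes H$ has no nonzero nilpotent ideal. Hence neither has $H$,
and $H$ is semisimple. \qed

\begin{remark}
The Hopf algebra can be made smaller. In Section \ref{sec-group},
number the factors of $T$ so that conjugation by $v$ is the cyclic
shift, and replace $M$ by $\{x\in M: vxv^{-1}\in\mu_nx\}$. This
subgroup is Galois stable, is normalized by $v$ and contains $\mu_n$.
It consists of the $n^2$ vectors $\eta(1,\zeta,\ldots,\zeta^{n-1})$,
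$\eta,\zeta\in\mu_n$, which span $T$ by the Vandermonde determinant.
Now $\Gamma$ is the classical Heisenberg group of clock and shift
matrices, and $\dim H=n^3$. The Hopf algebra of \cite{ACGM} has
dimension $2mn^2$, where $m$ is the order of $b$ in $k^*/k^{*n}$.
\end{remark}

\section{The proof of Theorem \ref{main4}}\label{sec-char}

An algebra map $\rho$ from a Hopf algebra $H$ to an algebra $B$ makes
$B$ an $H$-module algebra, by
$h\cdot x=\sum\rho(h_{(1)})\,x\,\rho(Sh_{(2)})$. We write $\Trd$ and
$\Nrd$ for the reduced trace and norm. The following fact goes back to
\cite{L}; we include a proof.

\begin{proposition}\label{trace}
Let $H$ be a semisimple Hopf algebra over a field $k$, and let
$\rho:H\to B$ be an algebra map onto a $k$-central simple algebra.
Then there is a unit $w\in B$ such that $\Trd(w)=1$, the map
$B\to k$, $x\mapsto\Trd(wx)$, is $H$-linear, and
\begin{equation}\label{intertwine}
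\rho(S^2h)\,w=w\,\rho(h)\qquad(h\in H).
\end{equation}
Every solution of {\rm (\ref{intertwine})} in $B$ is a scalar multiple
of $w$.
\end{proposition}

\begin{proof}
The trivial submodule $k1$ of $B$ is a direct summand, so there is an
$H$-linear map $\lambda:B\to k$ with $\lambda(1)=1$. As the trace form
is nondegenerate, $\lambda(x)=\Trd(wx)$ for some $w\in B$. Then
$\Trd(w)=1$, and $H$-linearity means that
$\sum\rho(Sh_{(2)})\,w\,\rho(h_{(1)})=\epsilon(h)w$. Therefore
$$\rho(S^2h)\,w=\sum\rho(S^2h_{(3)})\rho(Sh_{(2)})\,w\,\rho(h_{(1)})
=w\,\rho(h).$$
It follows that $Bw$ is a nonzero two-sided ideal, so $w$ is a unit.
If $w'$ is another solution, then $w^{-1}w'$ is central.
\end{proof}

Suppose that $H$ is semisimple and $\rho:H\to C$ is onto, and take $w$
as in the proposition. If $S^2=\mathrm{id}$, then $w$ is a scalar and
$1=\Trd(w)=nw=0$. This proves part (1).

Now assume the hypotheses of part (2). We reach a contradiction by
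examining the one dimensional submodules of $C$, as Nichols and
Richmond \cite{NR} do for the tensor product of a two dimensional
simple comodule with its dual.

\smallskip
{\bf 1.} The ratio $q\in\bar k$ of the two eigenvalues of $w$
satisfies $q+q^{-1}=1$. Indeed, the antipode of a finite dimensional
Hopf algebra has finite order \cite{R}. By (\ref{intertwine}) some
positive power of $w$ is central, so $q$ is a root of unity. Hence
$q+q^{-1}=\Trd(w)^2/\Nrd(w)$ is a nonzero element of $k$ lying in a
finite field. It is thus a root of unity, and equals $1$. In
particular $q\neq1$.

A finite dimensional Hopf algebra is semisimple if and only if it has
a left integral $\Lambda$ with $\epsilon(\Lambda)=1$
\cite[Theorem 2.2.1]{Mo}. So $H$ remains semisimple over $\bar k$.
From now on we work over $\bar k$, with $C=M_2(\bar k)$ and $w$
diagonal.

\smallskip
{\bf 2.} In a decomposition of $C$ into simple $H$-modules, the number
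of one dimensional summands is $2$ or $4$. Put $\theta(x)=wxw^{-1}$.
By (\ref{intertwine}),
\begin{equation}\label{theta}
\theta(h\cdot x)=S^2(h)\cdot\theta(x).
\end{equation}
We have $C=\bar k1\oplus W$, where $W=\{x:\Trd(wx)=0\}$ is stable
under $H$ and $\theta$. The trace of $\theta|_W$ is $1+q+q^{-1}=0$. If
$W$ were simple, then $H\to\End(W)$ would be onto. By (\ref{theta})
and Proposition \ref{trace}, $\theta|_W$ would then be a nonzero
multiple of an operator of trace $1$, which is absurd. So the simple
summands of $W$ have dimensions $1,2$ or $1,1,1$.

\smallskip
{\bf 3.} These summands are indexed by a group. For an algebra map
$\chi:H\to\bar k$, let
$C_\chi=\{x: h\cdot x=\chi(h)x\text{ for all }h\in H\}$. If
$0\neq x\in C_\chi$, then
$$\rho(h)x=\sum(h_{(1)}\cdot x)\rho(h_{(2)})\in xC,$$
so $xC$ is a two-sided ideal and $x$ is a unit. Every plane in
$M_2(\bar k)$ contains a nonzero singular matrix, whence
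$\dim C_\chi\leq1$. Also $C_\chi C_\psi\subseteq C_{\chi*\psi}$. Thus
the $\chi$ with $C_\chi\neq0$ form a finite group under convolution,
of order $2$ or $4$.

\smallskip
Choose $\chi$ of order $2$ in this group, and $0\neq x\in C_\chi$.
Since $x^2\in C_\epsilon=\bar k1$, we may rescale so that $x^2=1$.
From (\ref{theta}) and $\chi S^2=\chi$ we get
$\theta^{-1}(x)\in C_\chi$, say $\theta^{-1}(x)=cx$. Squaring gives
$c^2=1$, so $c=1$ in characteristic $2$. Hence $x$ commutes with $w$,
and is diagonal because $q\neq1$. Now $x^2=1$ forces $x=1$,
contradicting $\chi\neq\epsilon$. \qed

\section{The proof of Theorem \ref{main5}}\label{sec-general}

We first choose a subalgebra $L\subseteq C$. In case (b), let $L$ be
the Galois subfield in the decomposition $C=\bigoplus_\tau LU_\tau$.
In case (a), write $C=M_r(D)$ with $D$ a division algebra, take a
separable maximal subfield $E$ of $D$ (see \cite[Section 4.5]{GS}),
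and let $L=E^r$ be the diagonal matrices over $E$. In both cases
$T=k_s\otimes L\cong k_s^{\,n}$, and $C$ has a basis $c_1,\ldots,c_n$
as a left $L$-module. As in Section \ref{sec-group}, the group
$M=\{x\in T:x^n=1\}$ has order $n^n$ and spans $T$.

In case (b) put $N=\bigcup_\tau T^*U_\tau$. In case (a) let $N$ be the
normalizer of $T$ in $(k_s\otimes C)^*$; when $k_s\otimes C$ is
identified with $M_n(k_s)$ so that $T$ is diagonal, this is the group
of monomial matrices. In both cases $N$ is a Galois stable group which
normalizes $T$ and spans $k_s\otimes C$, and the index $[N:T^*]$ is
finite and invertible in $k$. We need a finite Galois stable subgroup
meeting every coset of $T^*$. Results of this kind for algebraic
groups go back to Borel and Serre \cite{BS}; here there is a direct
construction.

Left multiplication by an element of $N$ is a $T$-semilinear bijection
of $k_s\otimes C$, and so is the action of an element of
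$\Gal(k_s/k)$. Both groups therefore act, factor by factor, on
$$\textstyle\bigwedge^n_T(k_s\otimes C)=T\omega,\qquad
\omega=c_1\wedge\cdots\wedge c_n.$$
Let $\Gamma$ be the stabilizer of $\omega$ in $N$. It is Galois
stable, because the $c_i$ are Galois invariant. For $g\in N$ we have
$g\cdot\omega=d\omega$ with $d\in T^*$, and then
$(tg)\cdot\omega=t^nd\omega$ for $t\in T^*$. The equation $t^nd=1$ is
solvable in $T\cong k_s^{\,n}$, so $\Gamma\cap T^*g$ is a coset of
$M$. Hence $|\Gamma|=n^n[N:T^*]$, and the span of $\Gamma$ contains
$Tg$ for every $g\in N$. By Proposition \ref{descent}, $C$ is a
quotient of a form of the group algebra of $\Gamma$. This form is
semisimple, as in Section \ref{sec-main}. \qed

\end{document}
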